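\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\numberwithin{equation}{section}

\newcommand{\ui}{\underline{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LN}{\Lambda^{\mathbb{N}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Random self-similar measures by counting]{A counting proof of the exact dimensionality and projection theorems for random self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Falconer and Jin \cite{FJ} on random multiplicative cascade measures on self-similar sets with arbitrary overlaps. These state that the measures, and their typical projections and sections, are almost surely exact-dimensional, and that when the rotations are dense all projections and non-singular $C^1$-images have the largest possible dimension. Every lower bound comes from one estimate, which counts the cylinders lying over a small ball by predicting their digits one at a time. This replaces both the Feng--Hu argument and the method of local entropy averages.
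\end{abstract}

\maketitle

\section{Introduction}

A typical projection loses no more dimension than it has to. Let $\Pi_{d,k}$ be the set of orthogonal projections of $\R^d$ of rank $k$, and for a finite Borel measure $\nu\neq0$ put $\dim_H\nu=\inf\{\dim_H A:\nu(A)>0\}$. The theorem of Marstrand \cite{Mar} and Mattila \cite{Mat}, in its version for measures \cite{HK}, says that if $\nu$ has compact support in $\R^d$ then
\begin{equation}\label{marstrand}
\dim_H\pi\nu=\min(k,\dim_H\nu)
\end{equation}
for almost every $\pi$ with respect to the rotation-invariant measure on $\Pi_{d,k}$. For measures with enough self-similarity one hopes to remove the exceptional set.

Consider an iterated function system (IFS) of similarities of $\R^d$,
\begin{equation}\label{ifs}
f_j(x)=r_jO_jx+t_j\qquad(j=1,\dots,m),
\end{equation}
with $0<r_j<1$, $O_j\in SO(d,\R)$ and $t_j\in\R^d$. Its \emph{self-similar set} is the non-empty compact set $K=\bigcup_jf_j(K)$, and its \emph{rotation group} $G$ is the smallest closed group containing the $O_j$. Feng and Hu \cite{FH} proved that self-similar measures on $K$ are exact-dimensional however the sets $f_j(K)$ overlap. When these sets are disjoint, Furstenberg \cite{Fur} obtained dimension conservation for finite $G$, and Hochman and Shmerkin \cite{HS} obtained \eqref{marstrand} for every $\pi$ when $G=SO(d,\R)$. Falconer and Jin \cite{FJ} extended all three results to \emph{random multiplicative cascade measures} $\widetilde\mu$ on $K$, with no separation condition. Their main theorem, Theorem \ref{main} below, gives the exact dimensions of $\widetilde\mu$ and of its projections and sections in terms of conditional entropies. They went on to reach the following conclusions.

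\begin{corollary}\label{intro1}
Let $G$ be finite and $\pi\in\Pi_{d,k}$. Almost surely on the event $\widetilde\mu\ne0$, the section $\widetilde\mu_{y,\pi}$ of $\widetilde\mu$ by the plane $\pi^{-1}y$ has dimension $\dim_H\widetilde\mu-\dim_H\pi\widetilde\mu$ for $\pi\widetilde\mu$-almost every $y$.
\end{corollary}
\begin{proof} This is contained in Corollary \ref{conservation}.
\end{proof}

\begin{corollary}\label{intro2}
Let $G=SO(d,\R)$. Almost surely on the event $\widetilde\mu\ne0$,
\[
\dim_H h\widetilde\mu=\min(k,\dim_H\widetilde\mu)
\]
simultaneously for all $h\in\Pi_{d,k}$, and indeed for all $C^1$-maps $h$ into $\R^k$ whose derivative has rank $k$ throughout $K$.
\end{corollary}
\begin{proof} This is contained in Corollary \ref{dense}.
\end{proof}

The proofs in \cite{FJ} draw on two separate bodies of technique. For exact-dimensionality, the measure of a ball is written as a telescoping product, which is controlled by a differentiation theorem and maximal inequality from \cite{FH} together with Maker's ergodic theorem. This is done in turn for the measure, its projections and its sections, and the same scheme underlies later work such as \cite{BJ,LL}. For the statement about all projections, the IFS is recoded to have nearly equal contraction ratios, the rotation groups of the recoded systems are analysed, and the tree morphisms and local entropy averages of \cite{HS} are applied. Algom and Shmerkin \cite{AS} have streamlined this second part for deterministic measures, keeping these ingredients. (For the related sumset theorem of \cite{HS} there is a combinatorial proof \cite{GMR}.)

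Our purpose is to show that one elementary estimate can do the work of both. Suppose that we try to guess the first digit in the address of a point from its projected position. The best possible guess has an expected logarithmic loss equal to a conditional entropy $H$, and we can do almost as well with a guess that is a Lipschitz function of the position. Rescaling and guessing repeatedly attaches to each position $y$ a probability distribution on words of length $n$. By Birkhoff's theorem and the Lipschitz property, every typical word whose cylinder lands near $y$ gets probability at least about $e^{-nH}$. So there are at most about $e^{nH}$ such words, which bounds the measure of a ball centred at $y$. The count applies equally to the sections, and it survives a small Lipschitz perturbation of the projection. This last feature turns `almost every projection' into `every $C^1$-map'.

Section 2 sets up the skew product of \cite{FJ} and proves the two facts about it that we need. Section 3 contains the counting estimate, Proposition \ref{lower}, a short matching upper bound, and the proof of the main theorem. In Section 4 we deduce the projection theorems, and in Section 5 we note their consequences for sets. Apart from textbook measure theory and dimension theory, we use only Birkhoff's theorem, the non-degeneracy of cascades and, for Corollary \ref{intro2}, the theorem \eqref{marstrand}.

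Several of the ingredients are borrowed. The proof of Lemma \ref{ergodic} is the usual one for random ergodic theorems in the style of Kakutani \cite{Kak}. Lemma \ref{smb} is a standard Shannon--McMillan--Breiman theorem for conditional measures, see \cite{LY,BJ}. Counting cylinders that meet a set of typical points, and Borel--Cantelli estimates like Proposition \ref{upper}, are familiar from Ledrappier and Young \cite{LY}. Bounding the number of words by assigning them probabilities sequentially is a basic device of information theory \cite{CT}. The stability of upper bounds for conditional entropy was exploited by Rapaport \cite{Rap} and Feng \cite{Feng} in conjunction with an already established dimension formula, whereas here it is used to prove the formula. The plan of combining a stable lower bound with \eqref{marstrand} and the action of $G$ is due to Hochman and Shmerkin \cite{HS}. What we have not found elsewhere is the proof of Proposition \ref{lower} and its use as the common source of all the results.

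\section{Preliminaries}

\subsection{Symbolic space and self-similar sets}

Let $\Lambda=\{1,\dots,m\}$, and let $\Lambda^*$ be the set of finite words, including the empty word $\emptyset$. For $\ui=i_1i_2\cdots\in\LN$ write $\ui|_n=i_1\cdots i_n$ and $\sigma\ui=i_2i_3\cdots$. The cylinder $[u]$ consists of the sequences beginning with the word $u$. For $u=u_1\cdots u_n$ we write $f_{u_1}\circ\cdots\circ f_{u_n}(x)=r_uO_ux+t_u$. The coding map $\Phi:\LN\to K$, given by $\Phi(\ui)=\lim_n t_{\ui|_n}$, satisfies
\begin{equation}\label{coding}
\Phi(\ui)=t_u+r_uO_u\Phi(\sigma^n\ui)\qquad\text{where }u=\ui|_n.
\end{equation}
We put $\rho=\max_jr_j$ and fix $R>0$ with $K\subseteq B(0,R)$. The image of a measure $\nu$ under a map $\varphi$ is written $\varphi\nu$. We identify the range of each $\pi\in\Pi_{d,k}$ with $\R^k$.

\subsection{Random multiplicative cascades}

Let $W=(W_j)_{j\in\Lambda}$ be a random vector in $[0,\infty)^m$ with $\sum_j\E(W_j)=1$. As in \cite{FJ}, we suppose that with positive probability at least two of the $W_j$ are non-zero, and that $\sum_j\E(W_j^p)<1$ for some $p>1$. Letters with $\E(W_j)=0$ carry no mass, and are understood to have been deleted before $G$ is formed.

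Let $\Omega=([0,\infty)^m)^{\Lambda^*}$, with the probability $\PP$ that makes the coordinates of $\omega=(W^{[v]})_{v\in\Lambda^*}$ independent copies of $W$. For $u=u_1\cdots u_n$ put
\[
\eta_u\omega=(W^{[uv]})_{v\in\Lambda^*},\qquad Q_u(\omega)=\prod_{l=1}^nW^{[u_1\cdots u_{l-1}]}_{u_l}.
\]
By \cite{KP,DL}, the martingale $\sum_{u\in\Lambda^n}Q_u$ converges almost surely to a limit $Y$ with $\E(Y)=1$ and $\E(Y^p)<\infty$. The \emph{cascade measure} $\mu=\mu^\omega$ on $\LN$ is defined by $\mu^\omega([u])=Q_u(\omega)Y(\eta_u\omega)$. It has total mass $Y$, and
\begin{equation}\label{ss}
\mu^\omega([uv])=Q_u(\omega)\,\mu^{\eta_u\omega}([v])\qquad(u,v\in\Lambda^*).
\end{equation}
We write $\PP_*$ for $\PP$ conditioned on $\{Y>0\}$, and $\bar\mu=\mu/Y$ on this event. The measure $\widetilde\mu$ of the Introduction is $\Phi\mu$. Self-similar measures correspond to constant $W$.

\subsection{The Peyri\`ere measure and its group extension}

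Let $\xi$ be the Haar probability measure on $G$. Put $Z=\Omega\times G$, and for $z=(\omega,g)\in Z$ and $u\in\Lambda^*$ write $zu=(\eta_u\omega,gO_u)$. Throughout, $\omega$ and $g$ denote the components of $z$. On $X=\LN\times Z$ define a probability measure and a transformation by
\[
\QQ(\dd\ui,\dd\omega,\dd g)=\mu^\omega(\dd\ui)\,\PP(\dd\omega)\,\xi(\dd g),\qquad T(\ui,z)=(\sigma\ui,zi_1).
\]
A property holds $\QQ$-a.e.\ precisely when, for $\PP_*\times\xi$-a.e.\ $z$, it holds for $\bar\mu^\omega$-a.e.\ $\ui$.

\begin{lemma}\label{ergodic}
The measure $\QQ$ is $T$-invariant and ergodic.
\end{lemma}

\begin{proof}
For a bounded Borel function $F$ on $X$ let
\[
\bar F(g)=\iint F(\ui,\omega,g)\,\mu^\omega(\dd\ui)\,\PP(\dd\omega),
\]
which we also regard as a function on $X$. Let $u\in\Lambda^n$, and let $\psi$ be a bounded Borel function of $g$ and of the $W^{[v]}$ with $|v|<n$. These vectors determine $Q_u$ and are independent of $\eta_u\omega$, so \eqref{ss} gives
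\begin{equation}\label{markov}
\int_{[u]\times Z}\psi\cdot(F\circ T^n)\,\dd\QQ=\int_G\E(\psi Q_u)\,\bar F(gO_u)\,\xi(\dd g).
\end{equation}
Taking $\psi=1$ and summing over $u$ proves invariance, as $\xi$ is translation invariant and $\sum_u\E(Q_u)=1$.

Since $\E(Y)=1$, the right side of \eqref{markov} is unchanged when $F$ is replaced by $\bar F$. Thus $\E_\QQ(F\circ T^n\,|\,\mathcal F_n)=\bar F\circ T^n$, where $\mathcal F_n$ is generated by $g$, $\ui|_n$ and the $W^{[v]}$ with $|v|<n$. If $F=F\circ T$, then martingale convergence in $L^2(\QQ)$ gives
\[
\|F-\bar F\|_2=\|F\circ T^n-\bar F\circ T^n\|_2=\|F-\E_\QQ(F\,|\,\mathcal F_n)\|_2\to0 .
\]
So $F=\bar F$ a.e. Under $\QQ$ the digit $i_1$ is independent of $g$ and equals $j$ with probability $\E(W_j)>0$, whence $\bar F(gO_j)=\bar F(g)$ for all $j$ and $\xi$-a.e.\ $g$. The right translations fixing $\bar F\in L^2(\xi)$ form a closed subgroup, which must therefore be $G$. Hence $F$ is constant a.e.
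\end{proof}

In particular, by Birkhoff's theorem, for $\QQ$-a.e.\ $(\ui,z)$,
\begin{equation}\label{lyap}
-\frac1n\log r_{\ui|_n}\to\chi:=-\sum_{j\in\Lambda}\E(W_j)\log r_j>0 .
\end{equation}

\subsection{Dimension}

Let $\nu\ne0$ be a finite Borel measure on $\R^k$. Its \emph{lower} and \emph{upper local dimensions} $\underline D_\nu(y)$ and $\overline D_\nu(y)$ are the lower and upper limits of $\log\nu(B(y,r))/\log r$ as $r\to0$. It is \emph{exact-dimensional} with dimension $s$ if both equal $s$ at $\nu$-a.e.\ $y$. We recall that $\overline D_\nu\le k$ a.e.\ and that $\dim_H\nu$ is the essential infimum of $\underline D_\nu$, see \cite[Chapter 10]{Fal}. So for exact-dimensionality it is enough to check that $\dim_H\nu\ge s$ and that $\overline D_\nu\le s$ a.e.

\subsection{Conditional measures and entropy}

We use the existence and transitivity of conditional measures, see \cite[Chapter 5]{EW}. Let $L:\R^d\to\R^k$ be linear. Disintegrating $\QQ$ over the map $(\ui,z)\mapsto(z,Lg\Phi(\ui))$ gives a Borel family of probability measures $\mu^L_{z,y}$ on $\LN$. For $\PP_*\times\xi$-a.e.\ $z$ they are the conditional measures of $\bar\mu^\omega$ on the fibres $(Lg\Phi)^{-1}(y)$, so that
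\begin{equation}\label{disint}
\bar\mu^\omega=\int\mu^L_{z,y}\;(Lg\Phi\bar\mu^\omega)(\dd y).
\end{equation}
Thus $\Phi\mu^\pi_{z,y}$ is the section of $\Phi\bar\mu^\omega$ by the plane $(\pi g)^{-1}y$, while for $L=0$ the only conditional measure is $\bar\mu^\omega$ itself. The conditional information and entropy of the first digit are
\[
I_L(\ui,z)=-\log\mu^L_{z,Lg\Phi(\ui)}([i_1]),\qquad H(L)=\int I_L\,\dd\QQ\in[0,\log m].
\]
Equivalently, if $\mathcal P=\{[j]:j\in\Lambda\}$ and $\mathcal B_\varphi$ is the $\sigma$-algebra generated by $\varphi$, then in the usual notation for conditional entropy
\begin{equation}\label{entropy}
H(L)=\int_G\E\big(Y\,\mathbf H_{\bar\mu}(\mathcal P\,|\,\mathcal B_{Lg\Phi})\big)\,\xi(\dd g).
\end{equation}
This shows that $H(L)$ depends only on the kernel of $L$, and that $H(Lg)=H(L)$ for all $g\in G$.

\begin{lemma}\label{smb}
For each linear map $L$, for $\QQ$-a.e.\ $(\ui,z)$,
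\[
-\frac1n\log\mu^L_{z,Lg\Phi(\ui)}([\ui|_n])\to H(L).
\]
Moreover $H(0)=-\sum_{j}\E(W_j\log W_j)$.
\end{lemma}

\begin{proof}
Write $\nu_{z,v}=Lg\Phi(\mu^\omega|_{[v]})$, so that $y\mapsto\mu^L_{z,y}([v])$ is the density of $\nu_{z,v}$ with respect to $\nu_{z,\emptyset}$. Fix a typical $z$ and a word $u\in\Lambda^l$ with $\mu^\omega([u])>0$, and let $S(y)=Lgt_u+r_uy$. By \eqref{coding} and \eqref{ss}, $\nu_{z,uv}=Q_u\cdot S\nu_{zu,v}$ for all $v$. Hence $\nu_{z,uj}$ has density $\mu^L_{zu,S^{-1}y}([j])$ with respect to $\nu_{z,u}$, and the chain rule for densities gives
\[
\mu^L_{z,y}([uj])=\mu^L_{z,y}([u])\;\mu^L_{zu,S^{-1}y}([j])\qquad\text{for $\nu_{z,u}$-a.e.\ }y.
\]
If $\ui\in[uj]$ and $y=Lg\Phi(\ui)$, then $S^{-1}y=LgO_u\Phi(\sigma^l\ui)$, so the last factor is $\exp(-I_L(T^l(\ui,z)))$. By induction,
\[
-\log\mu^L_{z,Lg\Phi(\ui)}([\ui|_n])=\sum_{l=0}^{n-1}I_L(T^l(\ui,z))\qquad\QQ\text{-a.e.},
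\]
and Birkhoff's theorem applies. Finally, $I_0=-\log W^{[\emptyset]}_{i_1}+\log Y-\log Y\circ T$. Here $\log Y\in L^1(\QQ)$ because $\E(Y|\log Y|)<\infty$, so the last two terms cancel on integration, leaving the stated value of $H(0)$.
\end{proof}

\section{Exact-dimensionality}

For a linear map $L$ on $\R^d$ define
\[
\beta(L)=\frac{H(0)-H(L)}{\chi}=\frac{H(L)+\sum_j\E(W_j\log W_j)}{\sum_j\E(W_j)\log r_j}.
\]
The following is \cite[Theorem 3.1]{FJ}. The expected conditional entropies appearing there are integrals against the Peyri\`ere measure, that is, they are the numbers $H(\id)$ and $H(\pi)$ of \eqref{entropy}.

\begin{theorem}\label{main}
Let $\pi\in\Pi_{d,k}$. The following hold for $\PP_*$-a.e.\ $\omega$.
\begin{itemize}
\item[(i)] The measure $\Phi\mu$ is exact-dimensional, of dimension $\alpha=\beta(\id)$.
\item[(ii)] For $\xi$-a.e.\ $g$, the projection $\pi g\Phi\mu$ is exact-dimensional, of dimension $\beta(\pi)$.
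\item[(iii)] For $\xi$-a.e.\ $g$ and $\pi g\Phi\mu$-a.e.\ $y$, the section $\Phi\mu^\pi_{z,y}$ is exact-dimensional, of dimension $\gamma(\pi)=(H(\pi)-H(\id))/\chi$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{conservation}
Let $\pi\in\Pi_{d,k}$. Then $\PP_*$-a.s., for $\xi$-a.e.\ $g$,
\[
\dim_H\pi g\Phi\mu+\dim_H\Phi\mu^\pi_{z,y}=\dim_H\Phi\mu\qquad\text{for $\pi g\Phi\mu$-a.e.\ }y.
\]
If $G$ is finite, this holds in particular when $g$ is the identity.
\end{corollary}

\begin{proof}
We have $\beta(\pi)+\gamma(\pi)=\alpha$, and every element of a finite group has positive Haar measure.
\end{proof}

We prove the three parts of the theorem together, from a lower and an upper bound. Say that a Borel probability measure $\lambda$ on $\LN$ has \emph{decay rate} $a\in[0,\infty)$ if $-\frac1n\log\lambda([\ui|_n])\to a$ for $\lambda$-a.e.\ $\ui$.

\subsection{The lower bound}

We write $\Lip$ for the Lipschitz constant of a map. It will be important that the set $X'$ below depends on neither $\lambda$ nor $h$.

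\begin{proposition}\label{lower}
Let $L:\R^d\to\R^k$ be linear and let $b>H(L)$. There are $\delta>0$ and a Borel set $X'\subseteq X$ with $\QQ(X')=1$ that have the following property. If $z=(\omega,g)\in Z$, and $\lambda$ has decay rate $a$ and is carried by $\{\ui:(\ui,z)\in X'\}$, then
\[
\dim_H h\Phi\lambda\ge\frac{a-b}{\chi}\qquad\text{for all $h:\R^d\to\R^k$ with }\Lip(h-Lg)\le\delta.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: predicting one digit.} We find functions $q_j:Z\times\R^k\to(0,1]$ with $\sum_{j\in\Lambda}q_j=1$ and with each $\log q_j$ bounded and Lipschitz, such that
\[
J(\ui,z):=-\log q_{i_1}(z,Lg\Phi(\ui))\qquad\text{satisfies}\qquad\int J\,\dd\QQ<b.
\]
Here $Z$ is given any metric inducing the product topology, and $Z\times\R^k$ the sum metric. Put $p_j(z,y)=\mu^L_{z,y}([j])$. Bounded Lipschitz functions are dense in $L^1$ of any finite Borel measure on a metric space. So there are Lipschitz functions $p_{j,n}$ with values in $[0,1]$ that converge to $p_j$ almost everywhere for the law of $(z,Lg\Phi(\ui))$. Take $\kappa>0$ with $H(L)+\log(1+m\kappa)<b$, and set
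\[
q_j=\frac{p_{j,n}+\kappa}{\sum_{j'\in\Lambda}(p_{j',n}+\kappa)}.
\]
As $n\to\infty$, bounded convergence shows that
\[
\int J\,\dd\QQ\to-\int\log\frac{p_{i_1}(z,Lg\Phi(\ui))+\kappa}{1+m\kappa}\,\dd\QQ\le H(L)+\log(1+m\kappa)<b,
\]
so any large $n$ will do.

Let $M$ be a Lipschitz constant for all the $\log q_j$, and choose $\delta>0$ with
\begin{equation}\label{delta}
\int J\,\dd\QQ+MR\delta<b.
\end{equation}
Let $X'$ be the set on which \eqref{lyap} holds and $\frac1n\sum_{l<n}J\circ T^l\to\int J\,\dd\QQ$. It has full measure by Lemma \ref{ergodic} and Birkhoff's theorem. Now fix $z$, $\lambda$ and $h$ as in the statement.

\smallskip
\emph{Step 2: predicting a word.} For $y\in\R^k$ define weights on $\Lambda^*$ by
\[
\theta_y(\emptyset)=1,\qquad\theta_y(uj)=\theta_y(u)\;q_j\Big(zu,\frac{y-h(t_u)}{r_u}\Big).
\]
Since $\sum_jq_j=1$,
\begin{equation}\label{kraft}
\sum_{u\in\Lambda^n}\theta_y(u)=1\qquad\text{for every }n.
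\end{equation}
Suppose that $|h\Phi(\ui)-y|\le r_{\ui|_n}$. Let $0\le l<n$ and $u=\ui|_l$. By \eqref{coding} and the assumption on $h$,
\[
\big|h\Phi(\ui)-h(t_u)-r_uLgO_u\Phi(\sigma^l\ui)\big|\le\delta\,|\Phi(\ui)-t_u|\le R\delta r_u,
\]
and therefore
\[
\Big|\frac{y-h(t_u)}{r_u}-LgO_u\Phi(\sigma^l\ui)\Big|\le R\delta+\rho^{n-l}.
\]
Now $J(T^l(\ui,z))=-\log q_{i_{l+1}}(zu,LgO_u\Phi(\sigma^l\ui))$. Using the Lipschitz property of $\log q_{i_{l+1}}$ and summing over $l$, we get
\begin{equation}\label{loss}
-\log\theta_y(\ui|_n)\le J_n(\ui):=\sum_{l=0}^{n-1}J(T^l(\ui,z))+nMR\delta+\frac{M}{1-\rho}.
\end{equation}

\smallskip
\emph{Step 3: counting.} We may assume that $a>b$. Let $0<\epsilon<a-b$, and let $A_N$ be the set of $\ui$ such that, for all $n\ge N$,
\[
J_n(\ui)\le nb,\qquad r_{\ui|_n}\ge e^{-n(\chi+\epsilon)},\qquad\lambda([\ui|_n])\le e^{-n(a-\epsilon)}.
\]
By \eqref{delta} and the assumptions on $\lambda$, the sets $A_N$ increase to a set of full $\lambda$-measure. Let $n\ge N$ and $y\in\R^k$. If $\ui\in A_N$ and $h\Phi(\ui)\in B(y,e^{-n(\chi+\epsilon)})$, then \eqref{loss} gives $\theta_y(\ui|_n)\ge e^{-nb}$. By \eqref{kraft}, at most $e^{nb}$ words $\ui|_n$ arise in this way, and each of their cylinders has $\lambda$-measure at most $e^{-n(a-\epsilon)}$. Thus
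\[
h\Phi(\lambda|_{A_N})\big(B(y,e^{-n(\chi+\epsilon)})\big)\le e^{-n(a-b-\epsilon)}\qquad(y\in\R^k,\ n\ge N).
\]
By the mass distribution principle, $h\Phi(\lambda|_{A_N})$ vanishes on Borel sets of Hausdorff dimension less than $(a-b-\epsilon)/(\chi+\epsilon)$. Let $N\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
Let $\lambda$ have decay rate $a$, let $\varphi$ be $\Phi$ followed by a linear map, and let $\lambda_y$ be the conditional measures of $\lambda$ on the fibres $\varphi^{-1}(y)$. Suppose that, for $\lambda$-a.e.\ $\ui$, \eqref{lyap} holds and $-\frac1n\log\lambda_{\varphi(\ui)}([\ui|_n])\to b$. Then $\nu=\varphi\lambda$ satisfies $\overline D_\nu\le(a-b)/\chi$ at $\nu$-almost every point.
\end{proposition}

\begin{proof}
For every word $u$,
\[
\int_{[u]}\frac{\lambda(\dd\ui)}{\lambda_{\varphi(\ui)}([u])}=\nu\{y:\lambda_y([u])>0\}\le\nu(\varphi[u]).
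\]
Hence the function
\[
U_n(\ui)=\frac{\lambda([\ui|_n])}{\lambda_{\varphi(\ui)}([\ui|_n])\;\nu(\varphi[\ui|_n])}
\]
has $\int U_n\,\dd\lambda\le\sum_{u\in\Lambda^n}\lambda([u])=1$. So for $\lambda$-a.e.\ $\ui$ the series $\sum_nU_n(\ui)/n^2$ converges, and $U_n(\ui)\le n^2$ for large $n$. The set $\varphi[u]$ has diameter at most $Cr_u$ for a constant $C>0$, so for such $n$
\[
\nu\big(B(\varphi(\ui),Cr_{\ui|_n})\big)\ge\nu(\varphi[\ui|_n])\ge\frac{\lambda([\ui|_n])}{n^2\lambda_{\varphi(\ui)}([\ui|_n])}=e^{-n(a-b)+o(n)}.
\]
As $Cr_{\ui|_n}=e^{-n\chi+o(n)}$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $L'$ and $L$ be linear maps on $\R^d$ with $\ker L\subseteq\ker L'$. We claim that, for $\PP_*\times\xi$-a.e.\ $z$ and $L'g\Phi\mu$-a.e.\ $y$,
\begin{equation}\label{general}
Lg\Phi\mu^{L'}_{z,y}\ \text{ is exact-dimensional, of dimension }\ s=\frac{H(L')-H(L)}{\chi}.
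\end{equation}
Put $\lambda=\mu^{L'}_{z,y}$. By \eqref{disint}, any property of $(\ui,z)$ that holds $\QQ$-a.e.\ holds for $\lambda$-a.e.\ $\ui$, for almost every $(z,y)$. In particular $\lambda$ has decay rate $H(L')$, by Lemma \ref{smb} for $L'$. Proposition \ref{lower}, applied with $h=Lg$ and a sequence of values of $b$ decreasing to $H(L)$, gives $\dim_HLg\Phi\lambda\ge s$.

Since $L'g\Phi$ is a function of $Lg\Phi$, transitivity of conditional measures shows that, for almost every $(z,y)$, the conditional measures of $\lambda$ on the fibres of $Lg\Phi$ are the $\mu^L_{z,\cdot}$. By \eqref{lyap} and Lemma \ref{smb} for $L$, Proposition \ref{upper} applies with $\varphi=Lg\Phi$, $a=H(L')$ and $b=H(L)$. It bounds the upper local dimension by $s$, which proves \eqref{general}.

Parts (i), (ii) and (iii) are the cases $(L',L)=(0,\id)$, $(0,\pi)$ and $(\pi,\id)$. In the first and last of these the isometry $g$ does not affect local dimensions and may be dropped. \qed

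\section{Dimension of projections}

So far Proposition \ref{lower} has been used only with $h=Lg$. We now use the freedom to perturb $h$. Fix $1\le k\le d$. By a \emph{$C^1$-map} we mean a continuously differentiable map from a neighbourhood of $K$ to $\R^k$.

\subsection{A lower bound for all $C^1$-images}

No assumption on $G$ is needed for the next theorem.

\begin{theorem}\label{allmaps}
$\PP_*$-a.s., every $C^1$-map $h$ satisfies
\[
\dim_Hh\Phi\mu\ge\inf_{x\in K}\beta(D_xh).
\]
\end{theorem}

\begin{proof}
For rational $s$ let $V_s$ be the set of linear maps $L:\R^d\to\R^k$ with $\beta(L)>s$. For $L\in V_s$ apply Proposition \ref{lower} with $b=H(0)-s\chi>H(L)$ and with $\lambda=\bar\mu$, which $\PP_*$-a.s.\ has decay rate $H(0)$. We obtain $\delta_{s,L}>0$ such that $\PP_*$-a.s., for $\xi$-a.e.\ $g$,
\begin{equation}\label{stable}
\dim_H\tilde h\Phi\mu\ge s\qquad\text{for all $\tilde h:\R^d\to\R^k$ with }\Lip(\tilde h-Lg)\le\delta_{s,L}.
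\end{equation}
By Lindel\"of's theorem, there is a countable set $V_s'\subseteq V_s$ such that the open balls with centres $L\in V_s'$ and radii $\delta_{s,L}$, in the operator norm, cover $V_s$. Discarding countably many null sets, fix $\omega$ such that for every rational $s$ and every $L\in V'_s$, \eqref{stable} holds for $\xi$-a.e.\ $g$, and so for a dense set of $g\in G$.

Let $h$ be a $C^1$-map, let $s<\inf_{x\in K}\beta(D_xh)$ be rational, and let $x\in K$. Choose $L\in V_s'$ with $\|D_xh-L\|<\delta_{s,L}$. Then choose $g$ satisfying \eqref{stable} and so near the identity that $\|D_xh-Lg\|<\delta_{s,L}$. On a small closed ball $B$ centred at $x$ the map $h-Lg$ is $\delta_{s,L}$-Lipschitz. The nearest point map $\tau:\R^d\to B$ is $1$-Lipschitz, so \eqref{stable} applies to $\tilde h=Lg+(h-Lg)\circ\tau$, which agrees with $h$ on $B$. Thus $\Phi\mu(B\cap h^{-1}A)=0$ for every Borel set $A$ with $\dim_HA<s$. Finitely many such balls cover $K$, so $\dim_Hh\Phi\mu\ge s$.
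\end{proof}

\subsection{Projection theorems}

\begin{corollary}\label{orbit}
$\PP_*$-a.s., $\dim_H\pi g\Phi\mu\ge\beta(\pi)$ for all $\pi\in\Pi_{d,k}$ and all $g\in G$.
\end{corollary}

\begin{proof}
Take $h=\pi g$ in Theorem \ref{allmaps}, and recall that $H(\pi g)=H(\pi)$.
\end{proof}

This was proved in \cite{FJ} for connected $G$ and one orbit $\pi G$ at a time, and in \cite{AS} for general $G$ and deterministic measures.

\begin{corollary}\label{dense}
Let $G=SO(d,\R)$. Then $\beta(\pi)=\min(k,\alpha)$ for all $\pi\in\Pi_{d,k}$. Moreover, $\PP_*$-a.s., for every $C^1$-map $h$ whose derivative has rank $k$ throughout $K$, and in particular for every $h\in\Pi_{d,k}$, the measure $h\Phi\mu$ is exact-dimensional and
\[
\dim_Hh\Phi\mu=\min(k,\dim_H\Phi\mu).
\]
\end{corollary}

\begin{proof}
As $G$ acts transitively on subspaces of dimension $d-k$, \eqref{entropy} shows that $\beta$ takes a single value on linear maps of rank $k$. When $g$ has law $\xi$, the kernel of $\pi g$ is uniformly distributed. Comparing Theorem \ref{main}(i),(ii) with \eqref{marstrand}, we see that this value is $\min(k,\alpha)$. Theorem \ref{allmaps} now gives $\dim_Hh\Phi\mu\ge\min(k,\alpha)$ for all the maps in question. On the other hand $h$ is Lipschitz on $K$, so $\overline D_{h\Phi\mu}(h(x))\le\overline D_{\Phi\mu}(x)=\alpha$ for $\Phi\mu$-a.e.\ $x$, and also $\overline D_{h\Phi\mu}\le k$ a.e.
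\end{proof}

In \cite{FJ} the projection theorems are reached by way of an auxiliary function $E(\pi)$, the limit as $r\to0$ of the mean of $\int\log\nu(B(y,r))\,\nu(\dd y)/\log r$ for $\nu=\pi g\Phi\bar\mu$. We have not needed it, but its properties can be recovered. For a compactly supported exact-dimensional probability measure this quotient tends to the dimension \cite{You}. So Theorem \ref{main}(ii) and bounded convergence show that, with the mean taken under $\PP_*\times\xi$, the limit exists and equals $\beta(\pi)$. It is lower semicontinuous: if $\beta(L)>s$ and $\|L'-L\|\le\delta_{s,L}$, then \eqref{stable} with $\tilde h=L'g$, together with \eqref{general} for the pair $(0,L')$, gives $\beta(L')\ge s$.

\section{Applications to self-similar sets and percolation}

As in \cite{FJ}, the results pass to any set that carries a cascade measure of full dimension.

\begin{corollary}
Let $G=SO(d,\R)$. Then $\PP_*$-a.s.\ the following holds. If $F\subseteq K$ is a compact set carrying $\Phi\mu$ with $\dim_HF=\alpha$, and $h$ is a $C^1$-map whose derivative has rank $k$ throughout $K$, then $\dim_Hh(F)=\min(k,\dim_HF)$.
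\end{corollary}

\begin{proof}
The set $h(F)$ carries $h\Phi\mu$, so Corollary \ref{dense} gives the lower bound. The upper bound holds because $h$ is Lipschitz on $K$ and takes values in $\R^k$.
\end{proof}

Under the open set condition this applies to $F=K$, with $W_j=r_j^{\dim_HK}$. It also applies to the sets obtained by supercritical fractal percolation on $K$, for which suitable weights are described in \cite[Section 6]{FJ}.

\end{document}
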